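\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Gp}{\mathbb{G}}
\newcommand{\Op}{\mathbf{Op}}
\newcommand{\Df}{\mathbf{D}}
\newcommand{\sz}[1]{\langle #1\rangle}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Nn}{\mathbf{N}}
\newcommand{\Ww}{\mathbf{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sS}{\mathscr{S}}

\title{A Short Proof of Para-differential Calculus on Compact Lie Groups}
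\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Shao's composition and adjoint formulas for para-differential operators with global symbols on a compact Lie group. Each dyadic block of a symbol is measured by a weighted $L^1$ norm of its convolution kernel. In this norm the formulas reduce to one Taylor estimate and the summation of geometric series. The argument treats all Zygmund exponents $r>0$ alike, integers included, and needs neither highest weights nor heat kernel bounds.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the main results of Shao \cite{Shao}. They concern matrix-valued symbols $a,b$ on a compact Lie group, of orders $m,m'$ and of Zygmund regularity $r>0$ in the space variable, and state that
\[
T_aT_b-T_{a\#b}\ \text{ has order }m+m'-r,
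\qquad
T_a^*-T_{a^\bullet}\ \text{ has order }m-r,
\]
where $a\#b$ and $a^\bullet$ are explicit finite expansions. Theorems 4.1, 4.2 and 4.5 of \cite{Shao} appear below as Theorems \ref{Compo1}, \ref{Compo2} and \ref{Adj}, with the symbol classes of the remainders and the Sobolev bounds. Only definitions are taken from \cite{Shao}. The results we quote without proof are the Peter--Weyl theorem, Weyl's law, Taylor's formula, and Bernstein's inequality on the real line.

\subsection{Global Symbols on Compact Lie Groups}
In \cite{RT}, Ruzhansky and Turunen described operators on a compact Lie group by symbols acting on the spaces of irreducible representations, with difference operators in the role of frequency derivatives. Fischer \cite{Fis} made the differences intrinsic and established the calculus of smooth symbols of type $(\rho,\delta)$ with $\delta<1$. Her argument goes through dyadic estimates for convolution kernels, which rest on a multiplier theorem derived from the heat kernel.

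The other ingredient is the spectrum of a product of eigenfunctions. Geller and Pesenson \cite{GP} bounded it from above on compact homogeneous spaces. Shao \cite{Shao} obtained a two-sided bound from highest weight theory, with a constant depending on the group.

\subsection{Para-differential Calculus on Manifolds and Groups}
The Euclidean calculus is due to Bony \cite{Bony} and Meyer \cite{Meyer}; see the books of H\"ormander \cite{Hor} and M\'etivier \cite{Met}. On compact manifolds, Delort \cite{Del} defined para-differential operators through commutators, and Guedes Bonthonneau, Guillarmou and de Poyferr\'e \cite{BGP} did so through charts. Shao's calculus keeps the lower order terms in global form, and he applied it to capillary drops in \cite{Shao2}.

His proof is the only one known to us for groups, and it is the closest earlier work. It first establishes symbol estimates for regularized symbols, for their errors, and for the interaction of differences with spectral cut-offs. It then inserts a reproducing cut-off into the composition integral and estimates the remainder by induction on derivatives and differences. Finally, it compares the cut-off of a product with the product of cut-offs, using a lemma on Zygmund algebras adapted from \cite{Hor}.

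\subsection{Organization of the Paper}
Section \ref{S2} fixes the notation, Section \ref{S3} introduces the kernel norm, and Section \ref{S4} proves the calculus. Three observations account for the shortening.

First, we measure a symbol at frequency $2^j$ by
\[
\int_\Gp(1+2^j|y|)^L\sup_x|K(x,y)|\,dy,
\]
where $K$ is its kernel. This norm is submultiplicative and dominates the $L^2$ operator norm. Difference operators only change $L$, and under a spectral condition Bernstein's inequality supplies the $x$-derivatives. Thus one inequality for the size of a remainder yields all its symbol estimates.

Second, we split rough symbols into dyadic pieces in $x$ at the outset. On most pieces a cut-off acts as the identity or as zero, and the other pieces form a geometric series. No product law in Zygmund spaces is needed, and no logarithm appears when $r$ is an integer.

Third, the gradient of a representation is additive under tensor products. This gives spectral localization, with constant $1$, by the triangle inequality. It also gives the multiplier estimate, by Duhamel's formula.

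The tools have familiar sources. Dyadic Taylor expansion and the proof of Theorem \ref{Sob} are standard on $\mathbb R^n$ \cite{Meyer,Met}, and the passage between differences and dyadic kernels is in \cite{Fis,Shao}. Our norm is that of the crossed product algebra $L^1(\Gp;C(\Gp))$ with a Beurling weight. Lemma \ref{Mult} is a finite-dimensional version of the wave equation method of \cite{CGT}. Lemma \ref{Bern} follows Pesenson \cite{Pes}, and we claim no priority for the elementary Lemma \ref{Tri}.

One index in \cite[Theorem 4.1]{Shao} needs correction. The operator bound there uses $n+2$ differences of $a$, where $n=\dim\Gp$. Subsection \ref{Count}, which the main proofs do not use, shows that this count is right for $r<n/2+2$ and false for $r>n/2+2$. The other topics of \cite{Shao}, such as para-linearization and functions of symbols, are not treated here.

\section{Preliminary: Frequencies and Symbols on a Compact Lie Group}\label{S2}

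\subsection{Spectral Localization}
Let $\Gp$ be a compact connected Lie group of dimension $n\ge1$, with a bi-invariant metric and normalized Haar measure. (In \cite{Shao} it is also semisimple and simply connected.) Write $|y|=\mathrm{dist}(y,e)$, so that $|yz|\le|y|+|z|$ and $|y^{-1}|=|y|$. Let $X_1,\dots,X_n$ be an orthonormal frame of left-invariant vector fields, and let $Y_1,\dots,Y_n$ be the right-invariant fields with the same values at $e$. We write $X^\gamma$, $Y^\gamma$ for products of $|\gamma|$ such fields. Each frame is a smooth combination of the other, so either may be used in $C^k$ norms, $H^k$ norms and symbol seminorms.

For an irreducible unitary representation $\xi$ of dimension $d_\xi$, let $\cM_\xi$ be the span of its matrix entries. The operator $|\nabla|^2=-\sum X_i^2$ acts on $\cM_\xi$ as a scalar $|\xi|^2$, and $\sz\xi=(1+|\xi|^2)^{1/2}$. By the Peter--Weyl theorem, $L^2(\Gp)=\bigoplus\cM_\xi$. Weyl's law states that
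\begin{equation}\label{Weyl}
\sum_{|\xi|\le t}d_\xi^2\sim c_\Gp t^n\quad(t\to\infty),\qquad c_\Gp>0.
\end{equation}
A \emph{trigonometric polynomial} is a finite sum of elements of the spaces $\cM_\xi$. The \emph{spectrum} of $f$ is the set of numbers $|\xi|$ with $\widehat f(\xi)=\int f\xi^*\ne0$. It is not enlarged by translations, invariant vector fields or complex conjugation.

For a unitary representation $\pi$ on a finite-dimensional space $V$, define $\nabla_\pi:V\to V^n$ by $\nabla_\pi v=(d\pi(X_i)v)_{i\le n}$. Then $\nabla_\pi^*\nabla_\pi=|\xi|^2$ on each copy of $\xi$ in $\pi$, and
\begin{equation}\label{Add}
\nabla_{\pi\otimes\pi'}=\nabla_\pi\otimes I+I\otimes\nabla_{\pi'}.
\end{equation}

\begin{lemma}\label{Tri}
If $\zeta$ occurs in $\xi\otimes\eta$, then $|\sz\zeta-\sz\xi|\le\big||\zeta|-|\xi|\big|\le|\eta|$. Hence, if $f$ has spectrum in $[\lambda_1,\lambda_2]$ and $g$ has spectrum in $[0,\lambda]$, then $fg$ has spectrum in $[\lambda_1-\lambda,\lambda_2+\lambda]$.
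\end{lemma}
\begin{proof}
Apply \eqref{Add} to a unit vector in a copy of $\zeta$. The three resulting vectors have lengths $|\zeta|$, $|\xi|$, $|\eta|$, so the triangle inequality gives the first claim. The second follows because products of entries of $\xi$ and $\eta$ are entries of $\xi\otimes\eta$.
\end{proof}

\begin{lemma}\label{Bern}
If $f$ has spectrum in $[0,\lambda]$ and $\lambda\ge1$, then $|f|_{C^k}\lesssim_k\lambda^k|f|_{L^\infty}$.
\end{lemma}
\begin{proof}
Since $d\xi(X_i)$ is skew-adjoint with norm at most $|\xi|$, the function $g(s)=f(x\exp sX_i)$ is a finite sum of exponentials with real frequencies in $[-\lambda,\lambda]$. Bernstein's inequality $\sup|g'|\le\lambda\sup|g|$ gives $|X_if|_{L^\infty}\le\lambda|f|_{L^\infty}$. Now iterate.
\end{proof}

\subsection{Symbols and Difference Operators}
A symbol $a(x,\xi)$ takes values in the endomorphisms of the space of $\xi$, and $\|\cdot\|$ denotes the operator norm. Its kernel and quantization are
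\[
K_a(x,y)=\sum_\xi d_\xi\Tr\big(a(x,\xi)\xi(y)\big),
\qquad
\Op(a)f(x)=\int K_a(x,y)f(xy^{-1})\,dy.
\]
Equivalently, $\Op(a)\xi=\xi\,a(\cdot,\xi)$ entrywise. Operators are first defined on trigonometric polynomials and then extended by continuity. The \emph{$x$-spectrum} of a symbol is the spectrum of its entries as functions of $x$.

Let $a\circ b$ and $a^\dagger$ be the symbols of $\Op(a)\Op(b)$ and $\Op(a)^*$, while $ab$ and $a^*$ denote the pointwise product and adjoint. For symbols smooth in $x$ and supported on finitely many $\xi$, changes of variables give
\begin{align}
K_{ab}(x,y)&=\int K_a(x,z)K_b(x,yz^{-1})\,dz,
&K_{a^*}(x,y)&=\overline{K_a(x,y^{-1})},\label{Pointwise}\\
K_{a\circ b}(x,y)&=\int K_a(x,z)K_b(xz^{-1},yz^{-1})\,dz,
&K_{a^\dagger}(x,y)&=K_{a^*}(xy^{-1},y).\label{Twisted}
\end{align}

For a smooth function $g$, the difference $\Df_ga$ is the symbol with kernel $g(y)K_a(x,y)$. For a tuple $q$ of functions, $\Df_q^\alpha=\Df_{q^\alpha}$. If $g$ is a trigonometric polynomial, Lemma \ref{Tri} gives \emph{locality}: $\Df_ga(x,\xi)$ depends only on the values $a(x,\zeta)$ with $\big||\zeta|-|\xi|\big|\le C_g$.

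Fix a faithful unitary representation $\tau$, and let $Q$ be the tuple of entries of $\tau-I$. In the setting of \cite{Shao}, the sum of the fundamental representations gives the fundamental tuple used there. As $\tau$ is an embedding, $\max_{|\beta|=l}|Q^\beta(y)|\simeq|y|^l$. The matrix identity $Q(yz)=Q(y)+Q(z)+Q(y)Q(z)$ and \eqref{Pointwise} give the \emph{Leibniz rule}: $\Df_Q^\beta(ab)$ is a linear combination of terms
\[
\Df_Q^{\beta'}a\cdot\Df_Q^{\beta''}b,\qquad |\beta'|,|\beta''|\le|\beta|\le|\beta'|+|\beta''|.
\]

A symbol $c(\xi)$ extends to reducible representations by $c(\pi)=\int K_c\,\pi^*$. For $p=|\beta|$ and $u\in\{0,1\}^p$, put $\pi_u=\bar\tau^{u_1}\otimes\dots\otimes\bar\tau^{u_p}\otimes\xi$. Here $\bar\tau^1$ is the conjugate of $\tau$, and $\bar\tau^0$ is the trivial action on the same space. Expanding $(\bar\tau^*-I)^{\otimes p}\otimes\xi^*$ shows that
\begin{equation}\label{Block}
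\Df_Q^\beta c(\xi)\ \text{ is a matrix block of }\ \sum_{u\in\{0,1\}^p}(-1)^{p-|u|}c(\pi_u).
\end{equation}

\begin{definition}
The class $\sS^m_{1,1}$ consists of the symbols, smooth in $x$, for which all the seminorms
\[
\Mm^m_{k,l}(a)=\max_{|\gamma|\le k,\,|\beta|\le l}\ \sup_{x,\xi}\ \sz\xi^{|\beta|-|\gamma|-m}\big\|X^\gamma\Df_Q^\beta a(x,\xi)\big\|
\]
are finite. A symbol satisfies the \emph{spectral condition with parameter $\delta$} if $a(\cdot,\xi)$ has spectrum in $[0,\delta\sz\xi)$ for every $\xi$. Such symbols in $\sS^m_{1,1}$ form the class $\Sigma^m_\delta$, and $\Sigma^m_{<1/2}=\bigcup_{\delta<1/2}\Sigma_\delta^m$.
\end{definition}

In \cite{Shao} the spectral condition is required only for large $\xi$; our remainders will satisfy it for all $\xi$. By Lemma \ref{Tri} it implies
\begin{equation}\label{Range}
\Op(a)\cM_\xi\subset\bigoplus\big\{\cM_\zeta:|\sz\zeta-\sz\xi|\le\delta\sz\xi\big\}.
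\end{equation}

\begin{remark}
As Fischer showed \cite{Fis}, $Q$ may be replaced in the seminorms by any strongly admissible tuple $p$, that is, any smooth tuple whose only common zero is $e$ and whose differentials have rank $n$ there. Here is the reason. By Hadamard's lemma and a partition of unity, each of $p,Q$ is a smooth combination of the other. It therefore suffices that $\Df_g$, for smooth $g$, preserve a bound $\|c(\xi)\|\le\sz\xi^\mu$ up to a constant. If $g$ is an entry of $\eta$, then $\Df_gc(\xi)$ is a block of $c(\bar\eta\otimes\xi)$, which has norm at most $(1+|\eta|)^{|\mu|}\sz\xi^\mu$ by Lemma \ref{Tri}. For general $g$, sum its rapidly decreasing Fourier series.
\end{remark}

\section{Kernel Norms and (1,1) Operators}\label{S3}

\subsection{Littlewood--Paley Decomposition of Kernels}
Fix an even $\phi\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Put $\vartheta_0=\phi$ and $\vartheta_j(\lambda)=\phi(2^{-j}\lambda)-\phi(2^{1-j}\lambda)$ for $j\ge1$. Then $\sum\vartheta_j=1$, and $\sz\lambda\simeq2^j$ on $\supp\vartheta_j$. The function $\theta_j=\vartheta_{j-1}+\vartheta_j+\vartheta_{j+1}$, with $\vartheta_{-1}=0$, equals $1$ on $\supp\vartheta_j$. Write $P_j=\vartheta_j(|\nabla|)$. A function $h(\lambda)$ is identified with the symbol $h(|\xi|)I$, so that $\Op(a\vartheta_j)=\Op(a)P_j$.

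All symbols in this section are smooth in $x$. For those supported on finitely many $\xi$, define
\[
\|a\|_{j,L}=\int(1+2^j|y|)^L\sup_x|K_a(x,y)|\,dy,\qquad j,L\in\mathbb N_0.
\]
The weight is symmetric and submultiplicative. Hence \eqref{Pointwise} and Minkowski's inequality give
\begin{equation}\label{Alg}
\|ab\|_{j,L}\le\|a\|_{j,L}\|b\|_{j,L},\qquad
\|a^*\|_{j,L}=\|a\|_{j,L},\qquad
\|\Op(a)\|_{L^2\to L^2}\le\|a\|_{j,0},
\end{equation}
and also $\|a(x,\xi)\|\le\|a\|_{j,0}$. If the tuple $q$ vanishes at $e$, then $|q^\alpha(y)|\lesssim|y|^{|\alpha|}$, so
\begin{equation}\label{Diff}
\|\Df_q^\alpha a\|_{j,L}\lesssim2^{-j|\alpha|}\|a\|_{j,L+|\alpha|}.
\end{equation}
If $a$ has $x$-spectrum in $[0,\lambda]$, $\lambda\ge1$, and $Z$ is a differential operator of order $d$ in $x$, then Lemma \ref{Bern}, applied to $K_a(\cdot,y)$, gives
\begin{equation}\label{Der}
\|Za\|_{j,L}\lesssim\lambda^d\|a\|_{j,L}.
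\end{equation}

Call $h$ a \emph{bump at scale $2^j$} if it is smooth, even, supported in $|\lambda|\lesssim2^j$, and satisfies $|h^{(l)}|\lesssim_l2^{-jl}$. Constants below are uniform when these bounds are.

\begin{lemma}\label{Mult}
A bump $h$ at scale $2^j$ satisfies $\|\Df_Q^\beta h(\xi)\|\lesssim_\beta2^{-j|\beta|}$.
\end{lemma}
\begin{proof}
Consider the self-adjoint matrix
\[
D_\pi=\begin{pmatrix}0&\nabla_\pi^*\\ \nabla_\pi&0\end{pmatrix}.
\]
Since $h$ is even and $D_\pi^2$ is block diagonal, $h(\pi)=h\big((\nabla_\pi^*\nabla_\pi)^{1/2}\big)$ is the upper left block of $h(D_\pi)$. With the notation of \eqref{Block}, additivity \eqref{Add} gives
\[
D_{\pi_u}=D(u):=D_0+u_1D_1+\dots+u_pD_p,\qquad \|D_i\|=\|\nabla_{\bar\tau}\|\quad(1\le i\le p).
\]
Let $u$ range over $[0,1]^p$. By Duhamel's formula, $\partial_{u_1}\cdots\partial_{u_p}e^{isD(u)}$ is a sum of $p!$ integrals over a simplex of volume $|s|^p/p!$. Each integrand is a product of $D_1,\dots,D_p$ and unitary matrices. The derivative therefore has norm at most $\|\nabla_{\bar\tau}\|^p|s|^p$. Its integral over the cube is the alternating sum of $e^{isD(u)}$ over the vertices. As $h(D)=(2\pi)^{-1}\int\widehat h(s)e^{isD}ds$, formula \eqref{Block} yields
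\[
\|\Df_Q^\beta h(\xi)\|\lesssim\int_{\mathbb R}|s|^p|\widehat h(s)|\,ds\lesssim2^{-jp}.\qedhere
\]
\end{proof}

For an arbitrary symbol, put
\[
[a]_{j,L}=\|a\vartheta_j\|_{j,L},\qquad \Nn^m_L(a)=\sup_j2^{-jm}[a]_{j,L}.
\]

\begin{proposition}\label{Ker}
(1) A bump $h$ at scale $2^j$ satisfies $|K_h(y)|\lesssim_l2^{jn}(1+2^j|y|)^{-l}$ for all $l$. In particular, $\|h\|_{j,L}\lesssim_L1$.

(2) For every symbol, $\Mm^m_{0,L}(a)\lesssim\Nn^m_L(a)\lesssim\Mm^m_{0,L+n+1}(a)$.
\end{proposition}
\begin{proof}
Suppose that $c$ is supported in $|\xi|\lesssim2^j$ and that $\|\Df_Q^\beta c\|\lesssim2^{-j|\beta|}$ for $|\beta|\le l$. By locality and \eqref{Weyl},
\[
|Q^\beta(y)K_c(x,y)|\le\sum_\xi d_\xi^2\|\Df_Q^\beta c(x,\xi)\|\lesssim2^{j(n-|\beta|)}.
\]
Taking $|\beta|=0$ and $|\beta|=l$ gives $|K_c(x,y)|\lesssim2^{jn}(1+2^j|y|)^{-l}$. For $l=L+n+1$ this implies $\|c\|_{j,L}\lesssim1$, since a ball of radius $t$ has volume $O(t^n)$. Together with Lemma \ref{Mult}, this proves (1).

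By the Leibniz rule, locality and Lemma \ref{Mult},
\begin{equation}\label{Piece}
\|\Df_Q^\beta(a\vartheta_j)(x,\xi)\|\lesssim2^{j(m-|\beta|)}\Mm^m_{0,|\beta|}(a).
\end{equation}
The preceding argument then gives the second inequality in (2). For the first, write $\Df_Q^\beta a=\sum_j\Df_Q^\beta(a\vartheta_j)$. At a given $\xi$, only the boundedly many $j$ with $2^j\simeq\sz\xi$ contribute. By \eqref{Diff}, each of these terms has norm $\lesssim2^{-j|\beta|}[a]_{j,|\beta|}$.
\end{proof}

\begin{corollary}\label{Size}
If $c$ satisfies the spectral condition with parameter $\delta$, then $\Mm^\mu_{k,L}(c)\lesssim\Nn^\mu_L(c)$ for all $k,L$. Thus $c\in\Sigma^\mu_\delta$ as soon as all $\Nn_L^\mu(c)$ are finite.
\end{corollary}
\begin{proof}
By \eqref{Der}, $[X^\gamma c]_{j,L}\lesssim2^{j|\gamma|}[c]_{j,L}$. Apply Proposition \ref{Ker} to $X^\gamma c$, with order $\mu+|\gamma|$.
\end{proof}

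\subsection{Sobolev Estimates}
Say that an operator \emph{does not lower frequencies} if, for some $\kappa>0$, it maps each $\cM_\xi$ into the closed span of the $\cM_\zeta$ with $\sz\zeta\ge\kappa\sz\xi$. The next result is Stein's theorem together with its variant for all $s$.

\begin{theorem}\label{Sob}
Let $\mu,s\in\mathbb R$, let $l>s$ be a non-negative integer, and suppose that
\begin{equation}\label{Hyp}
\|\Op(Y^\gamma c\cdot\vartheta_j)\|_{L^2\to L^2}\le B\,2^{j(\mu+|\gamma|)}\qquad(j\ge0,\ |\gamma|\le l).
\end{equation}
If $s>0$, or if $\Op(c)$ does not lower frequencies, then $\|\Op(c)f\|_{H^s}\lesssim B\|f\|_{H^{s+\mu}}$. For $c\in\sS^\mu_{1,1}$, condition \eqref{Hyp} holds with $B\lesssim\Mm^\mu_{l,n+1}(c)$.
\end{theorem}
\begin{proof}
The last assertion follows from \eqref{Alg} and Proposition \ref{Ker}. Write $\Op(c)f=\sum_ju_j$, where $u_j=\Op(c\vartheta_j)f_j$ and $f_j=\theta_j(|\nabla|)f$. A right-invariant field $Y$ commutes with right translations, so $Y\Op(c\vartheta_j)=\Op(Yc\cdot\vartheta_j)+\Op(c\vartheta_j)Y$. Hence $\|u_j\|_{H^k}\lesssim B2^{j(\mu+k)}\|f_j\|_{L^2}$ for $k=0$ and $k=l$. It follows that
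\[
2^{is}\|P_iu_j\|_{L^2}\lesssim B\,\varepsilon_{i-j}\,2^{j(s+\mu)}\|f_j\|_{L^2},
\qquad\varepsilon_d=2^{ds}\min(1,2^{-dl}).
\]
If $0<s<l$, then $\sum_{d\in\mathbb Z}\varepsilon_d<\infty$. If frequencies are not lowered, then only $d\ge-C$ occurs, and $\sum_{d\ge-C}\varepsilon_d<\infty$ for every $s<l$. Young's inequality for sequences and Plancherel's theorem finish the proof.
\end{proof}

\section{Para-differential Operators}\label{S4}

\subsection{Rough Symbols and Cut-offs}
The Zygmund space $C^r_*$ carries its usual norm $\sup_k2^{kr}|P_kf|_{L^\infty}$. For a symbol $a$, write $a_k=P_ka$, with $P_k$ acting in $x$.

\begin{definition}
For $r>0$, the class $\cA^m_r$ consists of the symbols for which all the seminorms
\[
\Ww^{m;r}_l(a)=\sup_k2^{kr}\,\Mm^m_{0,l}(a_k)
\]
are finite. That is, the matrix-valued function $\Df_Q^\beta a(\cdot,\xi)$ has $C^r_*$ norm $O(\sz\xi^{m-|\beta|})$.
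\end{definition}

\begin{definition}
An \emph{admissible cut-off} with parameter $\delta\in(0,1/2)$ is a smooth function $\chi(\mu,\lambda)$ that equals $1$ for $|\mu|\le\delta\sz\lambda/2$, vanishes for $|\mu|\ge\delta\sz\lambda$, and satisfies $|\partial_\mu^k\partial_\lambda^l\chi|\lesssim_{k,l}\sz\lambda^{-k-l}$. Put
\[
a^\chi(x,\xi)=\chi(|\nabla_x|,|\xi|)a(x,\xi),\qquad T_a=\Op(a^\chi).
\]
\end{definition}

The symbol $a^\chi$ is defined whenever the entries of $a$ are distributions in $x$, and it satisfies the spectral condition with parameter $\delta$.

\begin{lemma}\label{Cut}
For every symbol smooth in $x$, $[a^\chi]_{j,L}\lesssim[a]_{j,L}$.
\end{lemma}
\begin{proof}
Only the values $\chi(|\eta|,|\xi|)$ matter. Since $\chi=1$ near $\mu=0$ and the numbers $|\xi|$ form a discrete set, we may take $\chi$ even in each variable, keeping its support and derivative bounds. Let $g(z,\lambda)$ be the kernel of $\theta_j(\lambda)\chi(|\nabla|,\lambda)$. Then
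\[
(a^\chi\vartheta_j)(x,\xi)=\int g(z,|\xi|)\,(a\vartheta_j)(xz^{-1},\xi)\,dz.
\]
For each $l$, the function $\mu\mapsto2^{jl}\partial_\lambda^l\big(\theta_j(\lambda)\chi(\mu,\lambda)\big)$ is a bump at scale $2^j$, uniformly in $\lambda$. Proposition \ref{Ker}(1) gives
\[
|\partial_\lambda^lg(z,\lambda)|\lesssim2^{-jl}G(z),\qquad G(z)=2^{jn}(1+2^j|z|)^{-n-1}.
\]
So $g(z,\cdot)/G(z)$ is itself a bump at scale $2^j$, and the symbol $g(z,|\xi|)$ has $\|\cdot\|_{j,L}$ norm $\lesssim G(z)$. Now use \eqref{Alg}, the invariance of the norm under translations in $x$, and $\int G\lesssim1$.
\end{proof}

From now on, $C$ denotes a sufficiently large constant, independent of the dyadic indices and of the symbols. We use two facts about $a\in\cA^m_r$. By Proposition \ref{Ker} and Lemma \ref{Cut},
\begin{equation}\label{Small}
\Nn^m_L(a_k)+\Nn^m_L(a_k^\chi)\lesssim2^{-kr}\,\Ww^{m;r}_{L+n+1}(a).
\end{equation}
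Also, $a_k$ has $x$-spectrum in $\supp\vartheta_k\subset[-2^{k+1},2^{k+1}]$. So whenever $\sz\xi\simeq2^j$,
\begin{equation}\label{OnOff}
a_k^\chi(\cdot,\xi)=a_k(\cdot,\xi)\ \text{ if }k<j-C,
\qquad
a_k^\chi(\cdot,\xi)=0\ \text{ if }k>j+C.
\end{equation}

\begin{proposition}\label{Reg}
If $a\in\cA^m_r$, then $a^\chi\in\Sigma^m_\delta$. If $\chi'$ is another admissible cut-off, then $a^\chi-a^{\chi'}\in\Sigma^{m-r}_{<1/2}$. Each seminorm of these symbols is controlled by some $\Ww^{m;r}_l(a)$.
\end{proposition}
\begin{proof}
Sum \eqref{Small} over $k$ and apply Corollary \ref{Size}. By \eqref{OnOff}, only the terms with $|k-j|\le C$ contribute to $(a^\chi-a^{\chi'})\vartheta_j$.
\end{proof}

\subsection{Composition and Adjoint Formulas}
Fix $r>0$, and let $N=\lfloor r\rfloor+1$. Fix a tuple $q$ of trigonometric polynomials that vanish at $e$ and whose differentials have rank $n$ there. This includes the admissible linear combinations of $Q$ considered in \cite{Shao}. Taylor's formula on $\Gp$ \cite{RT,Fis} provides left-invariant differential operators $X_q^{(\alpha)}$, of order at most $|\alpha|$, such that
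\begin{equation}\label{Taylor}
R(f;x,z):=f(xz^{-1})-\sum_{|\alpha|\le r}q^\alpha(z)X_q^{(\alpha)}f(x)=O\big(|z|^N|f|_{C^N}\big).
\end{equation}
Any family with this property is allowed.

\begin{definition}
Put
\[
a\#b=\sum_{|\alpha|\le r}\Df_q^\alpha a\cdot X_q^{(\alpha)}b,
\qquad
a^\bullet=\sum_{|\alpha|\le r}\Df_q^\alpha X_q^{(\alpha)}a^*.
\]
\end{definition}

For $a\in\cA^m_r$, $b\in\cA_r^{m'}$ and fixed $\xi$, the dyadic series of $\Df_q^\alpha a$ and $X_q^{(\alpha)}b$ converge absolutely in $H^{r/2}$ and $H^{-r/2}$ respectively. Multiplication is continuous from $H^{r/2}\times H^{-r/2}$ to distributions. Thus $a\#b=\sum_{i,k}a_i\#b_k$ is well defined, also when $r$ is an integer.

In the three theorems below, $m,m'\in\mathbb R$ and $\chi$ is any admissible cut-off, with parameter $\delta$. The integer $l$ and the constants $C_s$ do not depend on $a,b$.

\begin{theorem}[Composition, I]\label{Compo1}
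If $a\in\sS^m_{1,1}$ and $b\in\cA^{m'}_r$, then
\[
\Op(a)\Op(b^\chi)-\Op(a\#b^\chi)\in\Op\,\sS^{m+m'-r}_{1,1}.
\]
The norm of this operator from $H^{s+m+m'-r}$ to $H^s$ is at most $C_s\Mm^m_{l,l}(a)\Ww^{m';r}_l(b)$. This holds for $s>0$, and for every real $s$ if $a\in\Sigma^m_{1/2}$.
\end{theorem}

No range of $s$ is printed in \cite[Theorem 4.1]{Shao}. Its bound comes from Stein's theorem, whose range is $s>0$. All three theorems rest on the following estimate.

\begin{lemma}\label{Key}
Let $a,b$ be smooth in $x$, with $\Nn^m_{L+N}(a)\le1$ and $\Nn^{m'}_{L+N}(b)\le1$. Suppose that $b$ has $x$-spectrum in $[0,\lambda]$, where $\lambda\ge1$. Then
\begin{equation}\label{Crude}
2^{-j(m+m')}[a\#b]_{j,L}+2^{-jm'}[b^\bullet]_{j,L}\lesssim(1+2^{-j}\lambda)^r.
\end{equation}
If $b$ also satisfies the spectral condition with parameter $1/2$, then
\begin{equation}\label{Fine}
2^{-j(m+m')}[a\circ b-a\#b]_{j,L}+2^{-jm'}[b^\dagger-b^\bullet]_{j,L}\lesssim(2^{-j}\lambda)^N.
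\end{equation}
\end{lemma}
\begin{proof}
Put $\tilde a=\sum_{|i-j|\le C}a\vartheta_i$, and define $\tilde b$ in the same way. Then $\|\tilde a\|_{j,L+N}\lesssim2^{jm}$ and $\|\tilde b\|_{j,L+N}\lesssim2^{jm'}$. Write $c=b\vartheta_j$. By locality,
\[
(a\#b)\vartheta_j=\tilde a\#c,\qquad b^\bullet\vartheta_j=\tilde b^\bullet\vartheta_j.
\]
Now \eqref{Crude} follows from \eqref{Alg}--\eqref{Der} and $\|\vartheta_j\|_{j,L}\lesssim1$, since the term of index $\alpha$ carries the factor $(2^{-j}\lambda)^{|\alpha|}$.

Under the spectral condition, \eqref{Range} shows that $\Op(b)$ and its adjoint connect $\cM_\xi$ only to spaces $\cM_\zeta$ with $\sz\zeta\simeq\sz\xi$. Hence also
\[
(a\circ b)\vartheta_j=\tilde a\circ c,\qquad b^\dagger\vartheta_j=\tilde b^\dagger\vartheta_j.
\]
By \eqref{Pointwise} and \eqref{Twisted}, the kernels of $\tilde a\circ c-\tilde a\#c$ and $\tilde b^\dagger-\tilde b^\bullet$ are respectively
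\begin{equation}\label{Rem}
\int K_{\tilde a}(x,z)\,R\big(K_c(\cdot,yz^{-1});x,z\big)\,dz
\qquad\text{and}\qquad
R\big(K_{\tilde b^*}(\cdot,y);x,y\big).
\end{equation}
If $f$ has spectrum in $[0,\lambda]$, then \eqref{Taylor} and Lemma \ref{Bern} give
\[
|R(f;x,z)|\lesssim(2^{-j}\lambda)^N(2^j|z|)^N|f|_{L^\infty}.
\]
Insert this in \eqref{Rem}, take the supremum in $x$, and integrate against $(1+2^j|y|)^L$. The two norms are bounded by constant multiples of $(2^{-j}\lambda)^N\|\tilde a\|_{j,L+N}\|c\|_{j,L}$ and $(2^{-j}\lambda)^N\|\tilde b\|_{j,L+N}$. This proves \eqref{Fine}.
\end{proof}

In the next three proofs we suppress the seminorms of the data. Each inequality involves one seminorm of $a$ and, where $b$ occurs, one of $b$, and is homogeneous in each. Its indices do not depend on $a,b$.

\begin{proof}[Proof of Theorem \ref{Compo1}]
Write $\rho(a,b)=a\circ b-a\#b$. By \eqref{OnOff}, only the pieces $b_k^\chi$ with $k\le j+C$ contribute to $\rho(a,b^\chi)\vartheta_j$. By \eqref{Small} and \eqref{Fine} with $\lambda=2^{k+1}$,
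\begin{equation}\label{Geom}
[\rho(a,b^\chi)]_{j,L}\lesssim2^{j(m+m')}\sum_{k\le j+C}2^{-kr}2^{(k-j)N}\lesssim2^{j(m+m'-r)},
\end{equation}
because $N>r$.

A right-invariant field $Y$ commutes with right translations and with each $X_q^{(\alpha)}$. So \eqref{Rem} gives $Y\rho(a,b)=\rho(Ya,b)+\rho(a,Yb)$. A derivative on $a$ raises $m$ by $1$, and by \eqref{Der} a derivative on $b_k^\chi$ costs $2^k\lesssim2^j$. The same sum therefore gives
\[
[Y^\gamma\rho(a,b^\chi)]_{j,L}\lesssim2^{j(m+m'-r+|\gamma|)}.
\]
By Proposition \ref{Ker}, $\rho(a,b^\chi)\in\sS^{m+m'-r}_{1,1}$, and Theorem \ref{Sob} gives the bound for $s>0$.

If $a\in\Sigma^m_{1/2}$, then $\Op(a)\Op(b^\chi)$ does not lower frequencies, by \eqref{Range}. Neither does $\Op(a\#b^\chi)$, because by locality its symbol has $x$-spectrum below $(\frac12+\delta)\sz\xi+C$. So Theorem \ref{Sob} applies for all $s$.
\end{proof}

\begin{theorem}[Composition, II]\label{Compo2}
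If $a\in\cA^m_r$ and $b\in\cA^{m'}_r$, then
\[
T_aT_b-T_{a\#b}\in\Op\,\Sigma^{m+m'-r}_{2\delta+\delta^2}.
\]
In particular, it belongs to $\Op\,\Sigma^{m+m'-r}_{<1/2}$ when $\delta\le1/5$. For every $s\in\mathbb R$, its norm from $H^{s+m+m'-r}$ to $H^s$ is at most $C_s\Ww^{m;r}_l(a)\Ww^{m';r}_l(b)$. The three operators may be formed with different cut-offs, $\delta$ being the largest parameter.
\end{theorem}
\begin{proof}
We write $\chi$ for each of the cut-offs. Let $\rho=a^\chi\circ b^\chi-(a\#b)^\chi$.

Fix $\xi$. By \eqref{Range}, in computing $(a^\chi\circ b^\chi)(\cdot,\xi)$ we may restrict $b^\chi$ to $\xi$, and $a^\chi$ to the $\zeta$ with $\sz\zeta\le(1+\delta)\sz\xi$. Formula \eqref{Twisted} then involves only products of functions of $x$ with spectra below $\delta(1+\delta)\sz\xi$ and $\delta\sz\xi$. By Lemma \ref{Tri}, $\rho$ satisfies the spectral condition with parameter $2\delta+\delta^2$. Moreover, \eqref{Range} shows that $\Op(\rho)$ does not lower frequencies, with $\kappa=1/4$. By Corollary \ref{Size} and Theorem \ref{Sob}, it remains to prove that $[\rho]_{j,L}\lesssim2^{j(m+m'-r)}$.

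By Proposition \ref{Reg}, estimate \eqref{Geom} applies with $a^\chi$ in place of $a$. So it suffices to treat
\[
a^\chi\#b^\chi-(a\#b)^\chi=\sum_{i,k\ge0}e_{ik},
\qquad
e_{ik}=a_i^\chi\#b_k^\chi-(a_i\#b_k)^\chi.
\]
After multiplication by $\vartheta_j$, only finitely many Fourier coefficients remain, so the series converges in $[\,\cdot\,]_{j,L}$. Estimating the two terms of $e_{ik}$ separately by \eqref{Small}, \eqref{Crude} and Lemma \ref{Cut}, we get
\begin{equation}\label{Term}
[e_{ik}]_{j,L}\lesssim2^{j(m+m')}\,2^{-ir}\,(2^{-k}+2^{-j})^r.
\end{equation}

In two cases, $e_{ik}\vartheta_j=0$.
\begin{itemize}
\item Suppose $i,k<j-C$. By \eqref{OnOff} and locality, $a_i^\chi\#b_k^\chi=a_i\#b_k$ on $\supp\vartheta_j$. The $x$-spectrum of $a_i\#b_k$ lies in $[0,2^{i+1}+2^{k+1}]$, where $\chi=1$. So the two terms cancel.
\item Suppose $k>j+C$ and $i\le k-3$. Then $b_k^\chi\vartheta_j=0$. By Lemma \ref{Tri}, the $x$-spectrum of $a_i\#b_k$ lies in $[2^{k-2},\infty)$, where $\chi=0$. So both terms vanish.
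\end{itemize}
Summing \eqref{Term} over the other pairs gives
\[
2^{-j(m+m')}\sum_{i,k}[e_{ik}]_{j,L}
\lesssim\sum_{\max(i,k)\ge j-C}2^{-(i+k)r}+\sum_{k>j+C}\ \sum_{i\ge k-2}2^{-(i+j)r}
\lesssim2^{-jr}.\qedhere
\]
\end{proof}

\begin{theorem}[Adjoint]\label{Adj}
If $a\in\cA^m_r$, then
\[
T_a^*-T_{a^\bullet}\in\Op\,\Sigma^{m-r}_{\delta/(1-\delta)}.
\]
In particular, it belongs to $\Op\,\Sigma^{m-r}_{<1/2}$ when $\delta<1/3$. For every $s\in\mathbb R$, its norm from $H^{s+m-r}$ to $H^s$ is at most $C_s\Ww^{m;r}_l(a)$.
\end{theorem}
\begin{proof}
Let $\rho=(a^\chi)^\dagger-(a^\bullet)^\chi$. By \eqref{Range}, $T_a^*$ maps $\cM_\xi$ into the span of the $\cM_\zeta$ with $(1-\delta)\sz\zeta\le\sz\xi\le(1+\delta)\sz\zeta$. Its action on $\cM_\xi$ involves $a^\chi(\cdot,\zeta)$ only for these $\zeta$. Hence $\Op(\rho)$ does not lower frequencies, and by \eqref{Twisted}, $\rho$ satisfies the spectral condition with parameter $\delta/(1-\delta)$.

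Since $(a^\bullet)_k=(a_k)^\bullet$, locality and \eqref{OnOff} show that on $\supp\vartheta_j$,
\[
\rho=\sum_{k\le j+C}\Big((a_k^\chi)^\dagger-(a_k^\chi)^\bullet\Big)+\sum_{|k-j|\le C}\Big((a_k^\chi)^\bullet-(a_k^\bullet)^\chi\Big).
\]
Apply \eqref{Fine} to the first sum, and \eqref{Crude} and Lemma \ref{Cut} to the second. With \eqref{Small}, this gives
\[
[\rho]_{j,L}\lesssim2^{jm}\Big(\sum_{k\le j+C}2^{-kr}2^{(k-j)N}+2^{-jr}\Big)\lesssim2^{j(m-r)}.
\]
Corollary \ref{Size} and Theorem \ref{Sob} complete the proof.
\end{proof}

\subsection{The Number of Differences in Theorem \ref{Compo1}}\label{Count}
In \cite[Theorem 4.1]{Shao}, the operator bound is stated with $\Mm^m_{l,n+2}(a)$. The number of differences has to grow with $r$, as follows.

\begin{proposition}
Let $\nu\ge0$ be an integer. If $\nu>r+n/2$, then $\Mm^m_{l,l}(a)$ may be replaced by $\Mm^m_{l,\nu}(a)$ in Theorem \ref{Compo1}. If $0<s<r+n/2-\nu$, the resulting inequality fails for every $l$.
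\end{proposition}

Thus $\nu=n+2$ is correct for $r<n/2+2$ and incorrect for $r>n/2+2$. At the single value $r=n/2+2$ we obtain $n+3$, and we do not decide whether $n+2$ suffices.

\begin{proof}
Write $\rho=\rho(a,b^\chi)$ and $w(z)=1+2^j|z|$. Suppose first that $\nu>r+n/2$. Normalize $\Mm^m_{l,\nu}(a)$ and $\Ww_l^{m';r}(b)$ to be $1$, with $l$ large, and choose $\sigma\in(r,N]$ with $\sigma<\nu-n/2$.

If $f$ has spectrum in $[0,\lambda]$, then $|R(f;x,z)|\lesssim(\lambda|z|)^\sigma|f|_{L^\infty}$. Indeed, use \eqref{Taylor} when $\lambda|z|\le1$, and otherwise estimate each term of $R$ by Lemma \ref{Bern}. Put
\[
H(y)=\sum_{k\le j+C}2^{(k-j)\sigma}\sup_x|K_{b_k^\chi\vartheta_j}(x,y)|,
\qquad
F(x)=\int H(y)|f(xy^{-1})|\,dy,
\]
where now $f\in L^2$ is arbitrary. By \eqref{Small}, $\|F\|_{L^2}\lesssim2^{j(m'-r)}\|f\|_{L^2}$. By \eqref{Rem},
\[
|\Op(\rho\vartheta_j)f(x)|\lesssim\int|K_{\tilde a}(x,z)|\,w(z)^\sigma F(xz^{-1})\,dz.
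\]
Plancherel's theorem, \eqref{Weyl} and \eqref{Piece} give $\int w(z)^{2\nu}|K_{\tilde a}(x,z)|^2dz\lesssim2^{j(n+2m)}$ for each $x$. Also $\int w^{2\sigma-2\nu}\lesssim2^{-jn}$. The Cauchy--Schwarz inequality in $z$, followed by integration in $x$, yields
\[
\|\Op(\rho\vartheta_j)f\|_{L^2}\lesssim2^{jm}\|F\|_{L^2}\lesssim2^{j(m+m'-r)}\|f\|_{L^2}.
\]
Derivatives $Y^\gamma$ are distributed as in the proof of Theorem \ref{Compo1}. This gives \eqref{Hyp} and proves the first claim.

For the second claim we adapt the idea of Ching's example \cite{Ching}. Take $m=m'=0$. Let $h_j$ be the kernel of $P_j$, which is real, central and invariant under inversion. Put
\[
a(x,\xi)=2^{-j\nu}\vartheta_j(|\xi|)\,\xi(x)^*,\qquad\text{so that}\quad K_a(x,y)=2^{-j\nu}h_j(x^{-1}y).
\]
By \eqref{Block} and locality, $\Mm^0_{l,\nu}(a)\lesssim1$ uniformly in $j$. Let $b=b(x)$ be a scalar trigonometric polynomial, and put $\Phi(x,u)=R(b;x,u^{-1}x)$. We can arrange that $\Phi(\cdot,e)\not\equiv0$, by approximating in $C^N$ a smooth function that equals $1$ at $e$ and vanishes on some nonempty open set. For large $j$ we have $b^\chi\vartheta_j=b\vartheta_j$, and therefore
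\[
\Op(\rho)h_j(x)=2^{-j\nu}\int h_j(u)^2\,\Phi(x,u)\,du.
\]
Here $\int h_j^2\simeq2^{jn}$ by \eqref{Weyl}, while $\int|u|\,h_j(u)^2du\lesssim2^{j(n-1)}$ by Proposition \ref{Ker}(1). Hence, for large $j$,
\[
\|\Op(\rho)h_j\|_{H^s}\ge\|\Op(\rho)h_j\|_{L^2}\gtrsim2^{j(n-\nu)},
\qquad
\|h_j\|_{H^{s-r}}\lesssim2^{j(s-r+n/2)}.
\]
The ratio is unbounded when $s<r+n/2-\nu$.
\end{proof}

\end{document}
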